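# Borel theorems in growing dimension for the classical compact symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be uniformly distributed on a matrix version of a classical compact symmetric space, and let $X$ be its standardized projection onto an arbitrary subspace of dimension $r$. For the seven nonchiral classes, we show that the total variation distance from $X$ to a Gaussian vector has the order $\min(1,\|\kappa_4\|)$, up to an error $O(r/n^2)$. Here $\kappa_4$ is the fourth cumulant tensor, and all constants are absolute. Every projection of dimension $o(n)$ is asymptotically Gaussian, suitable projections of dimension $o(n^{3/2})$ are, and both exponents are optimal. For the chiral classes with $p\asymp q$ we also obtain a necessary and sufficient condition. At one exceptional ratio it involves the sixth cumulant.

## 1. Introduction.

Sorting random time evolutions by their symmetries leads to ten families of matrix ensembles, one for each family of classical compact symmetric spaces. Dyson's circular ensembles and the classical groups are among them. Collins and Stolz [3] proved that a fixed number of linear functions of such a matrix have a joint Gaussian limit. This extended Borel's theorem on the sphere and the work of D'Aristotile, Diaconis and Newman [4] on the groups. We ask which families of linear functions remain jointly Gaussian, in total variation, when their number grows with the matrix size.

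Take a Haar orthogonal matrix as an example. A whole row is far from Gaussian, since it has length one. We shall see that the whole diagonal is close to Gaussian, and so are some sets of almost $n^{3/2}$ entries. If a set of entries is viewed as a bipartite graph with $w_4$ closed walks of length four, then the distance has exact order $\min(1,\sqrt{w_4}/n)$.

Earlier results in total variation concern single linear functions or submatrices. Meckes [12] obtained the bound $C/n$ for one linear function on the orthogonal and unitary groups. After work of Diaconis and Freedman [5] and Jiang [9], it was shown by Jiang and Ma [10] and Stewart [19] that a $k\times l$ block of a Haar orthogonal matrix is asymptotically Gaussian if $kl=o(n)$, and this is sharp [10]. Corners of the circular orthogonal ensemble are treated by Shou, Miller and Galitski [18]; see [17, 20] for subsequent work. For general projections of Haar orthogonal and unitary matrices, Chatterjee and Meckes [2] proved the bound $Cr/n$ in Wasserstein distance.

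Two results on other models are close in spirit to ours. Brennan, Bresler and Huang [1] showed that counts of small subgraphs govern subsets of the entries of a Wishart matrix. The optimal fourth moment theorem of Nourdin and Peccati [15] gives a two-sided cumulant bound for one variable in a Wiener chaos.

We expand in cumulants using the iterated operators of [14], and estimate the remainder through the action of the Laplacian on products of traces, as studied in [16]. We then pass to Fisher information, in the manner of [7, 11]. Two further steps make the result sharp. One is an integration by parts that loses no factor depending on $r$. The other compares a trace tensor with its symmetrization.

Section 2 states the results, Section 3 develops the calculus, and Section 4 contains the proofs.

## 2. Notation and main results.

Let $\mathbb K$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, with unitary group $\mathrm U_n(\mathbb K)$. Let $J$ be the standard symplectic matrix, and let $I_{p,q}=\operatorname{diag}(I_p,-I_q)$ with $p+q=n$. For Haar distributed $g$, define the random matrix $V$ and the real vector space $W$ as follows.

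| Class | Group of $g$ | $V$ | $W$ |
|---|---|---|---|
| B/D, A, C | $\mathrm U_n(\mathbb K)$ | $g$ | $\mathbb K^{n\times n}$ |
| AI | $\mathrm U_n(\mathbb C)$ | $gg^T$ | complex symmetric |
| AII | $\mathrm U_{2n}(\mathbb C)$ | $gJg^T$ | complex skew-symmetric |
| DIII | $\mathrm U_{2n}(\mathbb R)$ | $gJg^T$ | real skew-symmetric |
| CI | $\mathrm U_n(\mathbb H)$ | $g\mathbf ig^*$ | quaternionic skew-Hermitian |
| BDI, AIII, CII | $\mathrm U_n(\mathbb K)$ | $gI_{p,q}g^*$ | Hermitian over $\mathbb K$ |

These matrices differ from the Cartan embeddings in [3] only by a fixed unitary factor. The classes in the last row are called chiral. For them, put $\theta=(p-q)/n$ and let $W_0$ be the traceless part of $W$. For the other classes, put $\theta=0$ and $W_0=W$.

We use the scalar product $\langle A,B\rangle=\operatorname{Re}\operatorname{Tr}(AB^*)$. An unmarked norm of a matrix or tensor is the Hilbert–Schmidt norm. Since $W_0$ is an irreducible real representation, $\mathbb EV=\theta I$ and
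$$\mathbb E\langle A,V\rangle^2=\sigma^{-2}\|A\|^2\quad(A\in W_0),\qquad \sigma^2=\frac{\dim W_0}{(1-\theta^2)\|V\|^2}.$$

Let $E\subset W_0$ be a subspace with orthonormal basis $A_1,\dots,A_r$, $r\ge1$. Set
$$X=(\sigma\langle A_i,V\rangle)_{i\le r},\qquad \Delta=d_{\rm TV}(X,Z),$$
where $Z$ is standard Gaussian in $\mathbb R^r$. Every vector of linear functions of $V$ is an affine image of such an $X$. Let $\kappa_m\in(\mathbb R^r)^{\otimes m}$ be the tensor of joint cumulants of $X$ of order $m$. Throughout, $n$ is at least a constant that does not depend on $E$.

**THEOREM 1.** *Consider a nonchiral class and put $\rho=\|\kappa_4\|$. There are absolute constants $c,C>0$ such that, for every $E$,*
$$c\min\Big(1,\ \rho-\frac r{n^2}\Big)\le\Delta\le C\Big(\rho+\frac r{n^2}\Big),\tag{1}$$
$$r\le Cn^{3/2}(1+\rho)^{1/2},\qquad 1-\Delta\le C\rho^{-1/2}.\tag{2}$$
*In particular, along any sequence of subspaces with $n\to\infty$, we have $\Delta\to0$ if and only if $\rho\to0$.*

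**THEOREM 2.** *Consider a chiral class with $|\theta|\le1-\varepsilon$, where $\varepsilon>0$ is fixed.*

(i) *If $|5\theta^2-1|\ge\varepsilon$, then (1) and (2) hold with $\rho=\|\kappa_3\|+\|\kappa_4\|+\|\kappa_5\|$ and with constants depending only on $\varepsilon$.*

(ii) *Without this further assumption, $\Delta\to0$ as $n\to\infty$ if and only if $\|\kappa_m\|\to0$ for $m=3,4,5,6$.*

For the three groups, regard a set of entries as a bipartite graph on the rows and columns. For the other classes, regard a symmetric set of off-diagonal entries as a simple graph. Let $w_m$ be the number of closed walks of length $m$ in this graph.

**COROLLARY 3.** *In the setting of Theorem 1 or Theorem 2(i), the following hold.*

(i) *If $E$ consists of all matrices in $W$ supported on a given graph, then*
$$\Delta\asymp\min\Big(1,\ |\theta|\sqrt{w_3/n}+\sqrt{w_4}/n\Big).$$

(ii) *Every $E$ satisfies $\Delta\le C\min(1,\,|\theta|r^{3/4}n^{-1/2}+r/n)$, and this order is attained.*

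(iii) *If $r/n^{3/2}\to\infty$, then $\Delta\to1$ for every choice of $E$. If $r=o(n^{3/2})$, then $\Delta\to0$ for some choice of $E$.*

**REMARK 2.1.**

(i) Some error term is necessary in (1). The trace of a Haar orthogonal matrix has $\kappa_4=0$ by [6], but it is not Gaussian.

(ii) The sixth cumulant is necessary in Theorem 2(ii). If $5\theta^2=1+O(1/n)$, an off-diagonal $k\times k$ block is asymptotically Gaussian exactly when $k=o(n^{2/3})$. In the setting of Theorem 2(i), the condition is $k=o(n^{1/2})$.

(iii) We do not treat growing $r$ when $|\theta|\to1$. For $r=1$ and all $p,q\ge1$, we show that $\Delta\le C\|A_1\|_{\rm op}/\sqrt{\min(p,q)}$. This gives Gaussian limits for fixed $r$ whenever $\min(p,q)\to\infty$. The factor $1-\theta^2$ and the passage to traceless parts are missing from the covariance formula of [3, Theorem 2].

## 3. Cumulant calculus.

We first put all ten classes into one real form. For the groups, replace $A\in W$ by $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$, and let $\mathrm U_n(\mathbb K)^2$ act. For AI and AII, replace $A$ by the map $z\mapsto A\bar z$. Then regard all maps as real $N\times N$ matrices, where $n\le N\le8n$. This only rescales the scalar product, and we renormalize $A_i$ and $\sigma$ accordingly.

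Let $\mathcal H$ be the finite group generated by $-I$, the scalar multiplications by the imaginary units of the underlying field and, in the group case, $\operatorname{diag}(I,-I)$. The acting group $G$ is the centralizer of $\mathcal H$ in $\mathrm O_N$. The space $W$ is defined by conditions $A^T=\pm A$ and $hAh^{-1}=\pm A$ for $h\in\mathcal H$, with prescribed signs. Finally, $V=gV_0g^T$, where $g$ is Haar distributed in $G$ and $V_0\in W$ is orthogonal.

Constants may depend on $\varepsilon$, and $\sigma^2\asymp N$. Write $\operatorname{tr}=N^{-1}\operatorname{Tr}$, $U=V-\theta I$ and $A_u=\sum_iu_iA_i$.

Choose an orthonormal basis $(\xi_\alpha)$ of the Lie algebra of $G$. Let $D_\alpha$ differentiate along $e^{t\xi_\alpha}g$, so that $D_\alpha V=[\xi_\alpha,V]$. By irreducibility, $\sum_\alpha D_\alpha^2X=-\mu X$, with $\mu$ independent of $E$. Put
$$L=\mu^{-1}\sum_\alpha D_\alpha^2,\qquad \Gamma(F,F')=\mu^{-1}\sum_\alpha D_\alpha F\,D_\alpha F'.$$
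Thus $\mathbb E[F\,LF']=-\mathbb E\,\Gamma(F,F')$. For every matrix $Y$, Bessel's inequality gives
$$\sum_\alpha\langle Y,D_\alpha V\rangle^2\le\|YV^T-V^TY\|^2\le4\|Y\|^2.\tag{3}$$
The first inequality is an equality for $Y\in W$. Hence the matrix $\Gamma_2=(\Gamma(X_i,X_j))$ satisfies
$$\langle u,\Gamma_2u\rangle=\sigma^2\mu^{-1}\|[A_u,V]\|^2.\tag{4}$$

The group $G$ has at most four components. Each satisfies a logarithmic Sobolev inequality with constant $C/n$ in the Hilbert–Schmidt metric [13, Theorem 5.16]. On each component we therefore have the Poincaré inequality, hypercontractivity, and the deviation bound $Ce^{-cnt^2}$ for $1$-Lipschitz functions. Polynomials of bounded degree have the same mean on all components, because one can change the sign of a row of $g$ that a given monomial does not involve.

**PROPOSITION 3.1.** *We have $\mu\asymp N$. A tensor-valued polynomial $F$ in $V$ of degree at most $d$, $d\ge1$, satisfies*
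$$\mathbb E\,\Gamma(F,F)\le Cd^2\|F\|_{L^2}^2,\qquad \|F\|_{L^4}\le e^{Cd^2}\|F\|_{L^2},\tag{5}$$
*where $\Gamma(F,F)$ is summed over coordinates. If $F$ is matrix-valued of bounded degree, its Schatten norms satisfy*
$$\mathbb E\|F-\mathbb EF\|_{S^{2k}}^{2k}\le\frac{C_k}{N^k}\,\mathbb E\Big[\operatorname{Tr}\Big(\sum_\alpha D_\alpha F^TD_\alpha F\Big)^k+\operatorname{Tr}\Big(\sum_\alpha D_\alpha F\,D_\alpha F^T\Big)^k\Big].\tag{6}$$

*Proof.* The polynomials of degree at most $d$ form a quotient of the representation $\bigoplus_{j\le d}(\mathbb R^N)^{\otimes2j}$. Since $\sum\xi_\alpha^T\xi_\alpha\preceq NI$, the eigenvalues of $-\sum D_\alpha^2$ on this space are at most $4d^2N$. Together with the Poincaré inequality, this gives $\mu\asymp N$ and the first bound in (5).

For the second bound, apply hypercontractivity to $F=e^{tL}(e^{-tL}F)$ with a suitable constant $t$. Minkowski's inequality extends the result to tensors.

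Inequality (6) is the polynomial moment bound that Huang and Tropp [8] derive from a Poincaré inequality. We apply it to the symmetric dilation of $F$ on each component. □

Define
$$T_m=(\operatorname{Tr}(A_{i_1}\cdots A_{i_m}))_{i_1,\dots,i_m},\qquad \Phi=\sum_iA_i\otimes A_i,\qquad R=\sum_iA_i^TA_i.$$
The matrix $\Phi$ is symmetric, $\|\Phi\|^2=\operatorname{Tr}R=r$, and $\|T_m\|^2=\operatorname{Tr}\Phi^m$. A dot below denotes contraction in the last indices.

**PROPOSITION 3.2.** *For $5\le M\le7$ there is a polynomial $\Gamma_M$ in $V$ of degree at most $M$, with values in $(\mathbb R^r)^{\otimes M}$, such that for smooth $f$*
$$\mathbb E[Xf(X)-\nabla f(X)]=\sum_{m=3}^{M-1}\frac{\kappa_m\cdot\mathbb E\nabla^{m-1}f(X)}{(m-1)!}+\mathbb E[\Gamma_M\cdot\nabla^{M-1}f(X)].\tag{7}$$
*Moreover,*
$$\|\kappa_M\|+\|\Gamma_M\|_{L^\infty}\le C\big(N^{1-M/2}\|\Phi\|_{S^M}^{M/2}+r/N^2\big).\tag{8}$$

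*Proof.* A *monomial of order $m$* is a tensor-valued function
$$(i_1,\dots,i_m)\longmapsto N^{2-m/2}\prod_{l=1}^k\operatorname{tr}(Y_l).$$
Here the $Y_l$ are words in $V$, the elements of $\mathcal H$ and the letters $A_{i_1},\dots,A_{i_m}$. Each letter occurs exactly once in total, and each word contains a letter. Since $V^2=\pm I$ and $\mathcal H$ commutes with $W$ up to sign, there are boundedly many monomials of each order. Their degrees are at most $m$.

The orthogonal projection onto the Lie algebra is obtained by taking the skew part and averaging over $\mathcal H$. This gives
$$\sum_\alpha\xi_\alpha\operatorname{Tr}(\xi_\alpha Y)=\frac1{2|\mathcal H|}\sum_hh(Y^T-Y)h^{-1},$$
$$\sum_\alpha\xi_\alpha Y\xi_\alpha=\frac1{2|\mathcal H|}\sum_h\big(hY^Th-\operatorname{Tr}(h^{-1}Y)h\big).$$
Normalized traces containing no letter are constants of modulus at most one. Recall also that $\mu\asymp\sigma^2\asymp N$. It follows that $L$ sends a monomial to a combination of monomials of the same order with bounded coefficients. Likewise, $F\mapsto(\Gamma(F,X_j))_j$ sends it to such a combination of order one higher.

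Let $-\lambda_j$ be the distinct nonzero eigenvalues of $L$ on the span of the monomials of order $m$. There are boundedly many, and $\lambda_j\ge c$ by the Poincaré inequality. The polynomial
$$p_m(x)=x^{-1}\Big(\prod_j(1+x/\lambda_j)-1\Big)$$
therefore has bounded coefficients. On this span, $F-\mathbb EF=-Lp_m(L)F$.

Set $\Gamma_1=X$ and $\Gamma_{m+1}=(\Gamma(p_m(L)\Gamma_m,X_j))_j$. Each $\Gamma_m$ is a bounded combination of monomials of order $m$, and
$$\mathbb E[\Gamma_mf(X)]=\mathbb E\Gamma_m\,\mathbb Ef(X)+\mathbb E[\Gamma_{m+1}\cdot\nabla f(X)].$$
Iterate this identity. Taking $f(x)=e^{\langle u,x\rangle}$ and comparing Taylor coefficients shows that $\mathbb E\Gamma_m$, symmetrized in its last $m-1$ indices, is $\kappa_m/(m-1)!$. This proves (7), and reduces (8) to a bound on monomials.

For orthogonal matrices $O_j$ and $a\ge2$, Hölder's inequality gives
$$\sum_{i_1,\dots,i_a}\big(\operatorname{Tr}(A_{i_1}O_1\cdots A_{i_a}O_a)\big)^2=\operatorname{Tr}\prod_{j=1}^a\Phi(O_j\otimes O_j)\le\|\Phi\|_{S^a}^a\le r^{a/2}.$$
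For $a=1$ the sum is at most $N$. A monomial of order $M$ with one trace is thus bounded by the first term in (8).

Put $\eta=(r/N^2)^{1/4}\in[N^{-1/2},1]$. A monomial of order $m$ with $k$ traces, of which $j$ contain just one letter, has norm at most
$$N^{2-k}\eta^{m-j}.\tag{9}$$
Let $m\ge5$. If $k=2$, then $m-j\ge4$. If $k=3$, then $m-j\ge3$. Since $N^{-1}\le\eta^2$, the quantity (9) is at most $\eta^4$ for every $k\ge2$. □

**PROPOSITION 3.3.** *In the nonchiral classes the odd cumulants vanish. In all classes, for $m=3,4,6$,*
$$\kappa_m=c_mN^{1-m/2}\operatorname{Sym}T_m+O(r/N^2),\tag{10}$$
*with no error if $m=3$. Here $c_m=b_mk_m+O(1/n)$ with $b_m\asymp1$, and*
$$k_3=-2\theta(1-\theta^2),\quad k_4=(1-\theta^2)(5\theta^2-1),\quad k_6=2(1-\theta^2)(21\theta^4-14\theta^2+1).$$

*Proof.* The $m$th cumulant of $\sigma\langle A,V\rangle$ is an invariant homogeneous polynomial in $A\in W_0$. By the usual normal forms, it is a symmetric polynomial in the eigenvalues of $A$ in the chiral classes, and in the squared singular values otherwise. It can therefore be written as
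$$N^{2-m/2}P_m(\operatorname{tr}A^2,\dots,\operatorname{tr}A^m),$$
with only even powers in the nonchiral classes.

The preceding proof shows that $|P_m|\le C$ when $\|A\|_{\rm op}\le1$. As $n$ grows, the moment vectors of these matrices become dense in a fixed set with nonempty interior. Hence $P_m$ has bounded coefficients. By (9), the terms with several traces contribute $O(\eta^m)$ to $\kappa_m$. This proves (10).

To find $c_m$, we examine one coordinate $x$ of the matrix in the table of Section 2. Let $\beta=\dim_{\mathbb R}\mathbb K$. In each of the following cases, $(1+x)/2$ has a beta law with the stated parameters.

- For the groups, $x=\operatorname{Re}V_{11}$, and both parameters are $(\beta n-1)/2$.
- For AI, $x=\operatorname{Re}V_{11}$, and both are $n/2$.
- For CI, $x$ is the $\mathbf i$-component of $V_{11}$, and both are $n$.
- For AII and DIII, $x=\operatorname{Re}V_{12}$, and both are $2n-3/2$ and $n-1$, respectively.
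- For the chiral classes, $x=V_{11}$, and they are $\beta p/2$ and $\beta q/2$.

These laws follow from the uniform distribution of the first row of $g$ or, for AII and DIII, of the second row given the first.

Let $s\asymp n$ be the sum of the two parameters. Integration by parts gives $s\,\mathbb E[(x-\theta)f(x)]=\mathbb E[(1-x^2)f'(x)]$. Thus $y(t)=\mathbb E[xe^{stx}]/\mathbb Ee^{stx}$ solves
$$y=\theta+t(1-y^2-y'/s).$$
The $m$th cumulant of $x$ is consequently $(m-1)!\,s^{1-m}(k_m+O(1/n))$, where $\sum k_mt^{m-1}$ solves $y=\theta+t(1-y^2)$. This recursion yields the stated $k_m$.

The unit matrix $A\in W_0$ representing $x-\theta$, up to a factor of order one, has $|\operatorname{Tr}A^m|\asymp1$ for even $m$, and also for $m=3$ in the chiral classes. For this matrix the terms with several traces are $O(N^{-m/2})$. Comparison gives $c_m=b_mk_m+O(1/n)$ with $|b_m|\asymp1$. Only this modulus is meant in the statement, and only it will be used. □

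Write $d_{\rm H}^2=\int(\sqrt{d\nu}-\sqrt{d\gamma})^2$, where $\nu$ and $\gamma$ are the laws of $X$ and $Z$. Recall that $d_{\rm H}^2/2\le\Delta\le d_{\rm H}$.

**PROPOSITION 3.4.** *Suppose that $\mathbb P(\Gamma_2\succeq c_0I)\ge9/10$ for some $c_0>0$. Then, for $M=6,7$ and with constants depending also on $c_0$,*
$$d_{\rm H}\le C\omega,\qquad \omega=\sum_{m=3}^{M-1}\|\kappa_m\|+N^{1-M/2}\|\Phi\|_{S^M}^{M/2}+\frac r{N^2}.$$

*Proof.* By (4), $\Gamma_2\preceq\Lambda I$ for a constant $\Lambda$, and $\lambda_{\min}(\Gamma_2)$ is $C$-Lipschitz on $G$. Concentration on each component gives
$$\mathbb P(\lambda_{\min}(\Gamma_2)<c_0/2)\le Ce^{-cn}.$$
Put $K=I-\Gamma_2/\Lambda$, so that $0\preceq K\preceq I$. Let $K$ act on the last index of a tensor-valued polynomial $u$. On the exceptional event we use Hölder's inequality and (5), and obtain
$$\|Ku\|_{L^2}\le(1-c)\|u\|_{L^2}\qquad\text{if }\deg u\le n^{1/3}.\tag{11}$$

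Define $\delta u=\sum_i(X_iu_i-\Gamma(X_i,u_i))$, summing over the last index. This is the adjoint of $F\mapsto(\Gamma(X_i,F))_i$. In particular,
$$\mathbb E[\Gamma_2u\cdot\nabla f(X)]=\mathbb E[(\delta u)f(X)].\tag{12}$$
If $\deg u\le d$, then $\deg\delta u\le d+1$. Since $\sum_i\Gamma(X_i,F)^2\le\Lambda\Gamma(F,F)$, adjointness and (5) give
$$\|\delta u\|_{L^2}^2\le\|u\|_{L^2}\big(\Lambda\,\mathbb E\,\Gamma(\delta u,\delta u)\big)^{1/2}\le C(d+1)\|u\|_{L^2}\|\delta u\|_{L^2}.\tag{13}$$

Let $\ell=\lceil\log^2n\rceil$. From (12) and $I=\Lambda^{-1}\Gamma_2\sum_{j<\ell}K^j+K^\ell$ we get
$$\mathbb E[u\cdot\nabla f(X)]=\Lambda^{-1}\sum_{j<\ell}\mathbb E[\delta(K^ju)f(X)]+\mathbb E[K^\ell u\cdot\nabla f(X)].$$
Apply this repeatedly to each term on the right of (7), leaving alone the remainders that contain $K^\ell$. All degrees are $O(\ell)$. By (11) and (13), the coefficient obtained with exponents $j_1,\dots,j_l$ has $L^2$ norm at most
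$$C\omega(1+j_1+\dots+j_l)^l(1-c)^{j_1+\dots+j_l}.$$
These bounds are summable. Therefore
$$\mathbb E[Xf(X)-\nabla f(X)]=\sum_{l=0}^{M-1}\mathbb E[S_l\cdot\nabla^lf(X)],\tag{14}$$
where $\|S_0\|_{L^2}\le C\omega$ and $\|S_l\|_{L^2}\le C\omega e^{-c\ell}$ for $l\ge1$.

Take $Z$ independent of $V$. Set $Y=aX+bZ$, where $a=\sqrt{1-b^2}$ and $b$ is a fixed negative power of $n$, chosen below. For a test function $\varphi$, let $f(x)=\mathbb E\varphi(ax+bZ)$. Gaussian integration by parts gives
$$\mathbb E[Y\varphi(Y)-\nabla\varphi(Y)]=a\,\mathbb E[Xf(X)-\nabla f(X)]$$
and $\nabla^lf(x)=(a/b)^l\,\mathbb E[\mathrm{He}_l(Z)\varphi(ax+bZ)]$, where $\mathrm{He}_l$ is the Hermite tensor. If $\psi$ is the density of $Y$ with respect to $\gamma$, then (14) says that
$$\nabla\log\psi(Y)=a\,\mathbb E\Big[\sum_l(a/b)^lS_l\cdot\mathrm{He}_l(Z)\ \Big|\ Y\Big].$$
This has $L^2$ norm at most $C\omega$, because $\|S_l\cdot\mathrm{He}_l(Z)\|_{L^2}\le\sqrt{l!}\,\|S_l\|_{L^2}$. The Gaussian Poincaré inequality for $\sqrt\psi$ now bounds the Hellinger distance between $Y$ and $Z$ by $C\omega$.

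It remains to remove the smoothing. Let $\chi\in[0,1]$ be a piecewise linear function of $\lambda_{\min}(\Gamma_2)$ that is zero below $c_0/4$ and one above $c_0/2$. For smooth $\varphi$ with $|\varphi|\le1$, fixed $z$ and $0\le t\le1$, put
$$\varphi_t(x)=\varphi((1-t+ta)x+tbz),\qquad v_t=\frac{(a-1)X+bz}{1-t+ta}.$$
Then $\partial_t\varphi_t(X)=v_t\cdot\nabla\varphi_t(X)$. Formula (12) also holds for Lipschitz $u$, so
$$|\mathbb E[\chi\,\partial_t\varphi_t(X)]|\le\|\delta(\chi\Gamma_2^{-1}v_t)\|_{L^\infty}\le n^Cb(1+|z|).$$
The last bound holds because all dimensions, and all the functions and derivatives involved, are polynomially bounded in $n$, while $v_t$ carries a factor $b$. Integration in $t$ and $z$ gives $d_{\rm TV}(X,Y)\le Ce^{-cn}+n^Cb$. Choose $b$ to make this $O(n^{-4})$. The Hellinger distance between $X$ and $Y$ is then $O(n^{-2})=O(\omega)$. □

## 4. The proofs.

In Sections 4.1–4.3 we prove Theorem 1 and Theorem 2(i) together. In both cases $|c_4|\asymp1$ by Proposition 3.3.

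### 4.1. Removing the symmetrization.

Put $\tau=\|T_4\|=\|\Phi\|_{S^4}^2$ and $\bar\tau=\|\operatorname{Sym}T_4\|$. Then $\bar\tau\le\tau\le r\le N^2$, and (10) gives
$$\bar\tau/N\le C(\|\kappa_4\|+r/N^2).\tag{15}$$
The remainder (8) involves $\tau$ rather than $\bar\tau$, so we must compare the two.

**LEMMA 4.1.** *We have*
$$\operatorname{Tr}R^2\le N\tau,\qquad r\le N\sqrt\tau,\qquad \|R\|_{\rm op}^2\le3N\bar\tau,$$
$$\tau\le\sqrt3\,\bar\tau+2N,\qquad \tau^{3/2}\le9N\bar\tau.$$

*Proof.* As an operator on matrices, $\Phi$ sends $I$ to $R$. Hence
$$r^2/N\le\operatorname{Tr}R^2\le N\|\Phi\|_{\rm op}^2,\tag{16}$$
which proves the first two bounds.

Let $u$ be a centered Gaussian vector with covariance $B$. Jensen's inequality and Wick's formula give
$$\Big\|\sum_{i,j}B_{ij}A_i^TA_j\Big\|^2\le\mathbb E\operatorname{Tr}A_u^4=3\langle\operatorname{Sym}T_4,B\otimes B\rangle\le3\bar\tau\|B\|^2.\tag{17}$$
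For a unit vector $v$, take $B_{ij}=\langle A_iv,A_jv\rangle$. The left side of (17) is then at least $\|B\|^4$, so $\|B\|^2\le3\bar\tau$. Since $B$ has rank at most $N$, we get $\langle v,Rv\rangle=\operatorname{Tr}B\le\sqrt{3N\bar\tau}$. This is the third bound.

The tensor $T_4$ is invariant under rotation and reversal of its indices. Thus
$$3\bar\tau^2=\tau^2+2\langle T_4,T'\rangle,\qquad T'_{ijkl}=\operatorname{Tr}(A_iA_kA_jA_l).$$
Regard both tensors as matrices with row index $(i,j)$ and column index $(l,k)$. Then $T_4$ is the Gram matrix of the products $A_iA_j$. It is positive semidefinite, with trace $\operatorname{Tr}R^2$.

The matrix $T'$ has operator norm at most one. Indeed, its bilinear form at $(B,B')$ is the scalar product of $\sum B_{ij}A_i\otimes A_j$ and $\sum B'_{lk}A_k\otimes A_l$, after a permutation of the four matrix indices. These two tensors have norms $\|B\|$ and $\|B'\|$. It follows that
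$$\tau^2\le3\bar\tau^2+2\operatorname{Tr}R^2.$$
Inserting $\operatorname{Tr}R^2\le N\tau$ proves the fourth bound.

Finally, (17) with $B=I$ gives $\operatorname{Tr}R^2\le3\bar\tau r\le3\bar\tau N\sqrt\tau$. Also $\bar\tau^2\le\bar\tau N\sqrt\tau$. These two estimates prove the fifth bound. □

By (15) and the lemma,
$$\tau\le CN(1+\|\kappa_4\|).\tag{18}$$
Since $r\le N\sqrt\tau$, the first part of (2) follows.

### 4.2. The upper bound.

We need to verify the hypothesis of Proposition 3.4. The next lemma is used here with $Q=I$, and in Section 4.4 with another $Q$.

**LEMMA 4.2.** *Let $Q$ be an orthogonal projection. Put $A_i'=QA_iQ$, $R'=\sum A_i'^TA_i'$ and $F_{ij}=\langle A_i',UA_jU^T\rangle$. Then $\|\mathbb EF\|_{\rm op}\le C/N$, and*
$$\mathbb E\|F-\mathbb EF\|_{\rm op}^{2k}\le C_kN^{-2k}\big(r^{k+1}+\operatorname{Tr}R^k\operatorname{Tr}R'^k\big).$$

*Proof.* The symmetric equivariant map $A\mapsto\mathbb E[UAU^T]$ is a scalar on $W_0$. Test it on a unit element supported on boundedly many entries. Each entry of $U$ has variance at most $\sigma^{-2}$, so this scalar is $O(1/N)$.

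Define $H:\mathbb R^r\to\mathbb R^{N\times N}$ by $Hu=R'^{1/2}UA_u$. By (3),
$$\sum_\alpha\|(D_\alpha F)u\|^2\le16\sum_i\|A_i'UA_u\|^2=16\|Hu\|^2.$$
The map $H$ has mean zero. Applying (3) to each coordinate gives
$$\sum_\alpha D_\alpha H^TD_\alpha H\preceq4rI_r,\qquad \sum_\alpha D_\alpha H\,D_\alpha H^T\preceq4R'\otimes R.$$
By (6), therefore,
$$\mathbb E\operatorname{Tr}(H^TH)^k\le C_kN^{-k}\big(r^{k+1}+\operatorname{Tr}R^k\operatorname{Tr}R'^k\big).$$
The same argument applies to $F^T$, with the map $u\mapsto R^{1/2}UQA_uQ$ in place of $H$. Now apply (6) to $F$. □

We claim that
$$d_{\rm H}\le C(\rho+r/n^2).\tag{19}$$
We may assume that the right side is small. Then $\bar\tau/N$ is small by (15). Lemma 4.1 gives $\tau\le CN$, $r\le CN^{3/2}$ and
$$\operatorname{Tr}R^4\le\|R\|_{\rm op}^2\operatorname{Tr}R^2\le CN^3\bar\tau.$$
Lemma 4.2, with $Q=I$ and $k=4$, yields
$$\mathbb E\|F\|_{\rm op}^8\le C\big(N^{-1/2}+(\bar\tau/N)^2\big).$$

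Next, observe that
$$I-V\otimes V\succeq(1-|\theta|)^2I-U\otimes U.$$
This is an equality if $\theta=0$. In the chiral classes it is checked on the eigenvalue pairs $(\pm1,\pm1)$ of $V$. By (4), it implies
$$\Gamma_2\succeq2\sigma^2\mu^{-1}\big((1-|\theta|)^2I-F\big).$$
Markov's inequality now verifies the hypothesis of Proposition 3.4 with a constant $c_0$.

Take $M=6$ in that proposition. By Lemma 4.1,
$$N^{-2}\|\Phi\|_{S^6}^3\le N^{-2}\tau^{3/2}\le9\bar\tau/N.$$
Together with (15), this proves (19), and hence the upper bound in (1).

### 4.3. The lower bounds.

Put $e_m=\mathbb E\,\mathrm{He}_m(X)$. Then $e_2=0$, $e_m=\kappa_m$ for $m=3,4,5$, and
$$e_6=\kappa_6+10\operatorname{Sym}(\kappa_3\otimes\kappa_3).$$
For $3\le m\le6$ with $e_m\ne0$, let $f_m=\langle e_m,\mathrm{He}_m\rangle/\|e_m\|$. We have $\mathbb Ef_m(X)=\|e_m\|$, $\mathbb Ef_m(Z)=0$ and $\|f_m(Z)\|_{L^4}\le C$.

By (5) and the Paley–Zygmund inequality, $|f_m(X)|$ exceeds half its $L^2$ norm with probability at least $2c_1$, for a constant $c_1>0$. If $\Delta\le c_1$, then $|f_m(Z)|$ exceeds the same level with probability at least $c_1$. This bounds $\|f_m(X)\|_{L^2}$, and hence $\|f_m(X)\|_{L^4}$, by a constant. Two applications of Cauchy–Schwarz give
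$$\|e_m\|^2\le2\Delta\int f_m^2\,d|\nu-\gamma|\le C\Delta\,d_{\rm H}\qquad\text{if }\Delta\le c_1.\tag{20}$$
This argument does not use $|c_4|\asymp1$.

Combining (19) and (20), either $\Delta>c_1$ or
$$\Delta\ge\frac{c\rho^2}{\rho+r/n^2}\ge c\Big(\rho-\frac r{n^2}\Big).$$
This completes the proof of (1).

For the second part of (2), put $a=\|\kappa_3\|$ and $b=\|\kappa_4\|$. By (8), (18) and $\tau\le N^2$,
$$\|\kappa_5\|+\|\kappa_6\|\le C(1+\tau/N)\le C(1+b).$$
We may therefore assume that $a+b$ is large and comparable to $\rho$.

The Poincaré inequality and $\Gamma_2\preceq\Lambda I$ give $\operatorname{Var}f_m(X)\le C\,\mathbb E|\nabla f_m(X)|^2$. The polynomial $|\nabla f_m|^2$ is even, has degree $2m-2$, and has bounded norm in $L^2(\gamma)$. Expanding it in Hermite tensors shows that
$$\operatorname{Var}f_3(X)\le C(1+b),\qquad \operatorname{Var}f_4(X)\le C(1+b+a^2).$$
Chebyshev's inequality now yields
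$$1-\Delta\le C\min\Big(\frac{1+b}{a^2},\ \frac{1+b+a^2}{b^2}\Big).$$
Use the first term if $a^2\ge b^{3/2}$, and the second otherwise. In either case $1-\Delta\le C(a+b)^{-1/2}$. This proves Theorem 1 and Theorem 2(i). □

### 4.4. The exceptional ratio.

We prove Theorem 2(ii). Necessity follows from (20). For sufficiency, part (i) and a subsequence argument allow us to assume that $5\theta^2\to1$. Then $|c_3|\asymp|c_6|\asymp1$, so (10) gives
$$\|T_3\|=o(\sqrt N),\qquad \|\operatorname{Sym}T_6\|\le CN^2.\tag{21}$$

We first bound $T_6$ itself. It is fixed by the twelve dihedral permutations of its indices. For any other permutation $\pi$, some pair of indices is adjacent in $T_6$ but not in the permuted tensor $T_6^\pi$. Use this pair as the row index of both tensors. Then $T_6$ has rank at most $N^2$, and hence trace norm at most $N\|T_6\|$.

The operator norm of $T_6^\pi$ is at most $N$. To see this, enlarge $E$ to the space of all matrices, which can only increase the norm. The tensor becomes a product of six Kronecker deltas. Four of them join row indices to column indices and form an isometry. The other two contribute $\sqrt N$ each.

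Thus $|\langle T_6,T_6^\pi\rangle|\le N^2\|T_6\|$, and
$$12\|T_6\|^2\le720\|\operatorname{Sym}T_6\|^2+708N^2\|T_6\|.$$
It follows that $\|\Phi\|_{S^6}\le CN^{2/3}$. By (16), $r\le CN^{5/3}$ and $\operatorname{Tr}R^2\le CN^{7/3}$. With $M=7$, the quantity $\omega$ in Proposition 3.4 is therefore $o(1)+O(N^{-1/6})$. It remains to verify the hypothesis of that proposition.

Let $P$ be the spectral projection of $R$ for the eigenvalues above $N^{0.95}$, and put $Q=I-P$. Both commute with $\mathcal H$, and $(\operatorname{rank}P)^2=o(N)$. Let $\Pi$ and $\Pi^\perp$ be the projections of $W$ onto $E$ and its complement. For $s\in W$, define a symmetric operator on $W$ by $M_sY=sY+Ys$. Diagonalizing $s$ shows that $\|M_s\|\asymp\sqrt N\|s\|$.

The following three statements hold in probability.

(a) $\|PUP\|\to0$. Indeed, its second moment is at most $(\operatorname{rank}P)^2/\sigma^2$.

(b) Both $\langle QAQ,UAU\rangle$ and $\langle QAQ,UA\rangle$ tend to zero, uniformly over unit $A\in E$. For the first, use Lemma 4.2 with $k=100$, noting that $R\preceq NI$ and $R'\preceq QRQ\preceq N^{0.95}I$. For the second, apply (6) with the same $k$ to the centered matrix $(\langle QA_iQ,UA_j\rangle)$. By (3), both sums over $\alpha$ in (6) are at most $4N^{0.95}I_r$.

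(c) Uniformly over $s$ in the unit ball of $PWP$,
$$\|\Pi^\perp(2\theta s+M_sU)\|^2=4\theta^2\|\Pi^\perp s\|^2+\sigma^{-2}\|\Pi^\perp M_s\|^2+o(1).$$
The two terms on the right give the expectation up to $O(1/N)$. The left side is $C$-Lipschitz in both $g$ and $s$. Since $\dim PWP=o(N)$, concentration and a union bound over a net prove the claim.

Suppose that the hypothesis of Proposition 3.4 fails infinitely often for every $c_0>0$. Along a subsequence, we can then choose realizations satisfying (a)–(c), together with unit matrices $A\in E$ such that $\|[A,U]\|\to0$. Write $\approx$ for equality up to $o(1)$ in norm.

Since $U^2=(1-\theta^2)I-2\theta U$, we have
$$UAU\approx(1-\theta^2)A-2\theta UA.$$
Pairing with $QAQ$ and using (b) gives $QAQ\approx0$.

Set $a=PAP$, $b=QAP$ and $v=QUP$. By (a), $v\approx UP$ and $v^Tv\approx(1-\theta^2)P$. The relation $Q[A,U]Q\approx0$ reads $bv^T\approx vb^T$. Multiplying on the right by $v$, and then also on the left by $v^T$, shows that
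$$b\approx vs\approx Us,\qquad s=\frac{b^Tv+v^Tb}{2(1-\theta^2)}\in PWP.$$
The relation $Q[A,U]P\approx0$ then gives $va\approx-QU^2s=2\theta vs$. Consequently $a\approx2\theta s$, and
$$A\approx2\theta s+M_sU,\qquad \|s\|\asymp1.$$

Since $A\in E$, statement (c) implies $\|\Pi^\perp s\|=o(1)$ and $\|\Pi^\perp M_s\|=o(\sqrt N)$. Hence
$$\|\Pi M_{\Pi s}\Pi\|\ge\|M_s\|-2\|\Pi^\perp M_s\|-\|M_{\Pi^\perp s}\|\ge c\sqrt N.$$
The operator on the left has entries $2\operatorname{Tr}((\Pi s)A_iA_j)$, so its norm is at most $C\|T_3\|$. This contradicts (21) and proves Theorem 2(ii). □

### 4.5. Sets of entries and the remaining assertions.

For Corollary 3(i), choose a basis in which each $A_i$ is supported on one edge. Then $\|T_m\|^2\le Cw_m$.

For the reverse bound, restrict to matrices with a real entry $x_e$ on each edge $e$. The polynomial $\operatorname{Tr}A^4$ contains each $x_e^4$, each $x_e^2x_f^2$ with adjacent $e,f$, and the product along each four-cycle. All these coefficients are bounded away from zero in modulus. Hence $\bar\tau^2\asymp w_4$. In the chiral classes, the triangles similarly give $\|T_3\|^2\asymp w_3$.

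Put $y=\sqrt{w_4}/n$. If $y$ exceeds a large constant, (10) and (1) give $\Delta\asymp1$. Otherwise $r\le Cn^{3/2}$ by Lemma 4.1. Since also $r\le Cw_4$, we get $r/n^2\le Cn^{-1/4}y$. By (8), $\|\kappa_5\|\le Cn^{-1/4}y$. As $w_3\le w_4$, the $O(1/n)$ error in $c_3$ contributes only $O(n^{-1/2}y)$. Therefore
$$\rho\asymp|\theta|\sqrt{w_3/n}+y,\qquad r/n^2=o(\rho),$$
and (1) proves part (i).

The bound in part (ii) follows from (1), (8), (10) and $\|\Phi\|_{S^m}\le\sqrt r$. By part (i), its order is attained by complete graphs, or by complete bipartite graphs in the group case.

The first statement of part (iii) follows from (2). For the second, take the incidence graph of a projective plane with $\asymp n$ vertices and degree $\asymp\sqrt n$. It is a union of disjoint perfect matchings and has no three-cycles or four-cycles. Keeping $d$ of the matchings gives $\asymp nd$ edges, with $w_3=0$ and $w_4\asymp nd^2$. Thus $\Delta\asymp d/\sqrt n$. Choose $d=o(\sqrt n)$ large enough and pass to a subspace of the prescribed dimension. □

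For Remark 2.1(ii), the block is symmetric in law, so $\kappa_3=\kappa_5=0$. Since $c_4=O(1/n)$, we have $\|\kappa_4\|=O(k^2/n^2)$. On the real entries, $T_6$ has nonnegative coordinates, and counting closed walks gives $\|\operatorname{Sym}T_6\|\asymp k^3$. By (10), $\|\kappa_6\|\to0$ exactly when $k=o(n^{2/3})$. Now apply Theorem 2(ii).

For Remark 2.1(iii), assume $q\le p$ and write $V=I-2P$ and $A=A_1$. We still have $\mu\asymp n$, while $\sigma^2\asymp n^2/q$. By (4),
$$\Gamma_2=8\sigma^2\mu^{-1}\operatorname{Tr}(APA(I-P)).$$
The squared gradient of this trace is at most $\|[AVA,P]\|^2\le4\|A\|_{\rm op}^2\|PA\|^2$, and $\mathbb E\|PA\|^2=q/n$. The Poincaré inequality gives $\operatorname{Var}\Gamma_2\le C\|A\|_{\rm op}^2/q$. Finally, $\mathbb E\Gamma_2=1$ and $\mathbb E[Xf(X)]=\mathbb E[\Gamma_2f'(X)]$. Stein's bound $\Delta\le2\,\mathbb E|\Gamma_2-1|$, as used in [12], proves the assertion. □
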